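\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal O}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\sP}{\mathsf P}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Block Hankel matrices of low rank]{The Euclidean distance degree of block Hankel matrices of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the complex critical points of the rank $d$ approximation problem for block Hankel matrices with more than $d$ block rows and columns, for blocks of any size and a general Euclidean norm. More generally, we find all polar degrees of the secant varieties of a fiber product of two sufficiently positive scrolls over a curve of any genus. The answers are coefficients of explicit algebraic series.
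\end{abstract}
\maketitle

\section{Introduction}
This paper determines the algebraic degree of low-rank approximation of block Hankel matrices, by expressing it through integrals over Quot schemes of curves and evaluating these integrals.

\subsection{Block Hankel matrices}
A sequence $h_0,\ldots,h_N$ of $m\times p$ matrices and a decomposition $N=k+\ell$ give a block Hankel matrix
$$H=\begin{pmatrix}h_0&h_1&\cdots&h_\ell\\ h_1&h_2&\cdots&h_{\ell+1}\\ \vdots&\vdots&&\vdots\\ h_k&h_{k+1}&\cdots&h_N\end{pmatrix}.$$
After transposing if necessary, we have $m\le p$. Fix $1\le d\le\min(k,\ell)$, and let $X_d\subset\mathbb C^{mp(N+1)}$ be the variety of sequences with $\operatorname{rank}H\le d$. Its general point is the impulse response of a linear system of order $d$ with $p$ inputs and $m$ outputs. Finding the point of $X_d$ nearest to a measured sequence is therefore the least squares realization problem of systems theory, a basic case of structured low-rank approximation \cite{Ma}.

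Take a general quadratic form on the ambient space and a general data point. The number of complex critical points of the squared distance on the smooth locus of $X_d$ is the {\it generic Euclidean distance degree} $\ED(X_d)$ of \cite{DHOST}. Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} computed it for scalar Hankel matrices, $m=p=1$. We compute it for all $m$ and $p$. With brackets denoting coefficient extraction, set
\begin{multline*}
J_d=\frac1{2^m\,m!}\sum_{d_1+\cdots+d_m=d}\Big[\prod_{i=1}^m x_i^{md_i+m-1}\Big]\ \prod_{i=1}^m\Big(\frac{1+x_i}{1-x_i}\Big)^{p(N+1-d_i)}(2-x_i)^{m(d_i+1)}\\
\cdot\prod_{i\ne j}\Big(\frac{x_i-x_j}{2-x_i+x_j}\Big)^{d_i-d_j+1}.
\end{multline*}
The sum is over nonnegative integers $d_i$. The last product is a power series, since the exponents of $(i,j)$ and $(j,i)$ add up to $2$.

\begin{theorem}\label{t1}
If $m<p$, then $\ED(X_d)=J_d$. If $m=p$, then
$$\ED(X_d)=\big[q^d\big]\ (1-q)(1+q)^{2d-1-mN}\sum_{e\ge0}J_e\,q^e.$$
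\end{theorem}

\noindent For instance, approximating a $6\times6$ Hankel matrix with $2\times2$ blocks by one of rank $2$ leads to $8822$ critical points.

\subsection{Secant varieties over curves}
We deduce Theorem \ref{t1} from a statement that makes sense over any smooth connected complex projective curve $C$, say of genus $g$. Let $E$ and $F$ be vector bundles on $C$ of ranks $m\le p$, and assume that
\begin{equation}\label{hyp}
H^1\big(F^\vee\otimes E(-D)\big)=0\quad\text{for every effective divisor $D$ of degree $2d+1$.}
\end{equation}
Put $\sP=\Hom(F,E)$ and $n=\dim\sP=\chi(F^\vee\otimes E)$. For $e\le d$, let $X_e\subset\sP^\vee$ be the closure of the set of functionals
\begin{equation}\label{sum}
\xi(\phi)=\sum_{i=1}^e\beta_i\big(\phi(\lambda_i)\gamma_i\big),\qquad \lambda_i\in C,\quad\beta_i\in E|_{\lambda_i}^\vee,\quad\gamma_i\in F|_{\lambda_i}.
\end{equation}
This is the cone over the $e$-th secant variety of $\mathbb P(E)\times_C\mathbb P(F^\vee)$. By Lemma \ref{hankel} below, block Hankel matrices correspond to
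\begin{equation}\label{block}
C=\mathbb P^1,\qquad E=\cO(N)^{\oplus m},\qquad F=\cO^{\oplus p},
\end{equation}
and \eqref{hyp} then reads $N\ge2d$.

The conormal variety $\cN_e\subset\sP^\vee\times\sP$ is the closure of the set of pairs $(\xi,\phi)$ such that $\xi$ is a smooth point of $X_e$ and $\phi$ annihilates $T_\xi X_e$. Scale the two factors independently, with weights $a$ and $b$. The equivariant class $[\cN_e]$ is a form of degree $n$ in $a,b$, whose coefficients are the polar degrees of $X_e$. Its value at $a=b=1$ is $\ED(X_e)$, by \cite[Theorem 5.4]{DHOST}.

Write $c=a+b$ and $x_{ij}=x_i-x_j$. Up to order, the system
\begin{equation}\label{bethe}
\Big(\frac{x_i}{c-x_i}\Big)^m\Big(\frac{a+x_i}{b-x_i}\Big)^p=q\prod_{j\ne i}\frac{x_{ij}+c}{x_{ij}-c},\qquad1\le i\le m,
\end{equation}
has exactly one solution in pairwise distinct Puiseux series $x_i(q)$ vanishing at $q=0$. At this solution, form the $m\times m$ matrix
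$$M_{ij}=\frac2{c^2-x_{ij}^2}\quad(i\ne j),\qquad M_{ii}=\frac m{x_i(c-x_i)}+\frac p{(a+x_i)(b-x_i)}-\sum_{j\ne i}M_{ij},$$
and set
$$\mathsf A=\frac1{c^{2m}\det M}\prod_{i=1}^m\Big(\frac{c-x_i}{x_i}\Big)^m\prod_{i\ne j}\frac{x_{ij}}{c-x_{ij}},\qquad
\mathsf B=\prod_{i=1}^m\Big(\frac{1+x_i/a}{1-x_i/b}\Big)^{1/m}.$$
We will see that both are power series in $q$ with constant term $1$.

\begin{theorem}\label{t2}
Assume \eqref{hyp}. If $m<p$, then
$$[\cN_d]=a^n\,\big[q^d\big]\ \mathsf A^{1-g}\,\mathsf B^{n}.$$
If $m=p$ and $\delta=\deg E-\deg F$, then
$$[\cN_d]=a^n\,\big[q^d\big]\ (1-q)(1+q)^{2d-1-\delta}\,\mathsf A^{1-g}\,\mathsf B^{n}.$$
\end{theorem}

The proof has a geometric and a computational part. We first construct, from the punctual Quot scheme of $E$, a cycle supported on $\cN_0\cup\cdots\cup\cN_d$, and we find its multiplicities. The smaller conormal varieties occur exactly when $m=p$, which is why there are two formulas. The class of the cycle is a tautological integral, and we evaluate it by torus localization and Lagrange--B\"urmann inversion. The resulting equations \eqref{bethe} are the Bethe equations of a twisted Heisenberg chain with $m+p$ sites, and $\det M$ is the Gaudin determinant.

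\subsection{Matrix polynomials}
By projective duality, the same numbers govern a second family of approximation problems.

\begin{corollary}\label{dual}
Let $N\ge2d$. In the space of $m\times p$ matrix polynomials of degree at most $N$, let $Y_d$ be the closure of
\begin{itemize}
\item[(i)] the set of matrices which drop rank at $d$ distinct points, if $m<p$;
\item[(ii)] the set of matrices whose determinant is nonzero and has $d$ distinct multiple roots, if $m=p$.
\end{itemize}
Then $\ED(Y_d)$ is given by the formulas of Theorem \ref{t1}.
\end{corollary}

\noindent Case (i) is the problem of approximate common divisors of matrix polynomials. Case (ii) asks for the nearest matrix polynomial with $d$ multiple eigenvalues.

\subsection{Previous work}
Exact degrees of structured low-rank approximation problems were studied in \cite{OSS}, where scalar Hankel matrices and Sylvester matrices of two polynomials are treated. In our notation these have $g=0$ and $(m,p)=(1,1)$ or, on the dual side, $(m,p)=(1,2)$. For $d=1$ the projective variety is smooth, and the Chern class formula of \cite{DHOST} applies. The ordinary degree of $X_d$, which is one of the polar degrees, is a Segre integral of the kind computed by Oprea and Pandharipande \cite{OP}. We know of no earlier formula for the Euclidean distance degree when $m$, $p$ and $d$ are all at least $2$.

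The cycle in Section \ref{s2} is a case of the direct image of Lagrangian cycles \cite[Chapter IX]{KS}; compare \cite{Z} for unstructured determinantal varieties. In Section \ref{s3} we use the torus localization of \cite{MO}. From Oprea and Sinha \cite{OS} we take the method of summing the fixed loci by Lagrange--B\"urmann inversion and symmetrizing over all roots before removing the weights. We also use their form of the universality argument of \cite{EGL}.

Our results concern general quadratic forms and the range \eqref{hyp}. They do not cover the Frobenius norm, or matrices with at most $d$ block rows or columns; see Section \ref{s4}.

\section{Conormal varieties and Quot schemes}\label{s2}
Throughout this section we assume \eqref{hyp}. Let $\quot_d$ be the Quot scheme of subsheaves $S\subset E$ of colength $d$. It is smooth, projective and irreducible of dimension $md$, with tangent space $\Hom(S,E/S)$ at $S$. Let $\mathcal V$ be the tautological bundle of rank $pd$ with fiber $\Hom(F,E/S)$. Define
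\begin{equation}\label{Id}
I_d=\int_{\quot_d}\ \prod_t\frac{b+t}{a-t}\ \prod_w(c-w),
\end{equation}
where $t$ and $w$ run over the Chern roots of $\mathcal V$ and of the tangent bundle respectively. Our goal is the following comparison.

\begin{proposition}\label{compare}
We have
$$a^nI_d=\begin{cases}[\cN_d]&\text{if }m<p,\\[4pt] \displaystyle\sum_{e=0}^d\binom{\delta-2e}{d-e}[\cN_e]&\text{if }m=p.\end{cases}$$
\end{proposition}

\subsection{Minimal subsheaves}
A subsheaf $S\subset E$ of colength at most $2d+1$ contains $E(-D)$ for some effective $D$ of degree $2d+1$. Hence
\begin{equation}\label{van}
H^1(F^\vee\otimes S)=0\quad\text{whenever }\operatorname{length}(E/S)\le2d+1.
\end{equation}
For such $S$, the annihilator of $\Hom(F,S)$ is
$$\Lambda_S=\Hom(F,E/S)^\vee\subset\sP^\vee.$$
For $e\le d$, the union of the $\Lambda_S$ over $S\in\quot_e$ is closed and irreducible. When $E/S$ is supported at $e$ distinct points, $S$ is the common kernel of nonzero functionals $\beta_i\in E|_{\lambda_i}^\vee$, and $\Lambda_S$ consists of the sums \eqref{sum} with varying $\gamma_i$. Such $S$ are dense, so
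$$X_e=\bigcup_{S\in\quot_e}\Lambda_S.$$

If $S$ and $S'$ have colength at most $d$, then \eqref{van} applies to $S\cap S'$. It gives $\Hom(F,S)+\Hom(F,S')=\Hom(F,S+S')$, that is,
$$\Lambda_S\cap\Lambda_{S'}=\Lambda_{S+S'}.$$
Thus for each $\xi\in X_d$ there is a unique largest subsheaf $S_\xi$ of colength at most $d$ with $\xi\in\Lambda_{S_\xi}$. The quotient $E/S_\xi$ plays the role of the minimal realization of $\xi$.

\begin{lemma}\label{hankel}
In the case \eqref{block}, identify $(h_0,\ldots,h_N)$ with the functional $\xi(\sum_j\phi_jz^j)=\sum_j\operatorname{tr}(h_j^{\mathsf T}\phi_j)$. If $k,\ell\ge d$, then $\operatorname{rank}H\le d$ if and only if $\xi\in\Lambda_S$ for some $S$ of colength at most $d$.
\end{lemma}

\begin{proof}
The matrix $H$ represents the pairing $(u,v)\mapsto\xi(uv^{\mathsf T})$ between $H^0(\cO(k))^{\oplus m}$ and $H^0(\cO(\ell))^{\oplus p}$. If $\xi\in\Lambda_S$, the left kernel contains $H^0(S(-\ell))$, which has codimension at most $d$.

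Conversely, suppose that the left kernel $W$ has codimension at most $d$, and let $S'\subset\cO(k)^{\oplus m}$ be the subsheaf it generates. Since $H^1(S')=0$, the quotient by $S'$ has at most $d$ independent sections. A quotient of positive rank has at least $k+1>d$, so $S'$ has finite colength, at most $d$. Consider
$$0\to K\to W\otimes\cO\to S'\to0.$$
Here $h^1(K)=h^0(S')-\dim W\le d$, so every line bundle summand of $K$ has degree at least $-d-1$. Hence $H^1(K(\ell))=0$, and $W\otimes H^0(\cO(\ell))$ surjects onto $H^0(S'(\ell))$. This shows that $\xi\in\Lambda_{S'(\ell)}$.
\end{proof}

\subsection{A cycle on the conormal varieties}
For $e\le d$, let
$$\widetilde Y_e=\{(S,\phi):\ \phi\in\Hom(F,S)\}\subset\quot_e\times\sP,$$
with proper projection $\pi:\widetilde Y_e\to\sP$. By \eqref{van}, $\widetilde Y_e$ is the total space of the kernel $\mathcal W$ of a surjection $\sP\otimes\cO\to\mathcal V$. In particular it is smooth and irreducible. Its tangent vectors at $(S,\phi)$ are the pairs
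$$(\eta,\dot\phi)\in\Hom(S,E/S)\oplus\sP\qquad\text{with}\qquad\dot\phi\bmod S=\eta\circ\phi.$$
Let $Z_e\subset\sP^\vee\times\widetilde Y_e$ be the zero scheme of the section $\xi\circ d\pi$ of the pulled back cotangent bundle of $\widetilde Y_e$. Its points are the triples $(\xi,S,\phi)$ with
\begin{equation}\label{Z}
\xi\in\Lambda_S,\qquad\xi(\eta\circ\phi)=0\quad\text{for all }\eta\in\Hom(S,E/S).
\end{equation}
Let $\rho:Z_e\to\sP^\vee\times\sP$ be the projection, and let $Z_e^\circ\subset Z_e$ be the open set where $S=S_\xi$, or equivalently $\xi\notin X_{e-1}$.

\begin{lemma}\label{support}
The set $Z_e^\circ$ is irreducible and $\rho(Z_e^\circ)$ is dense in $\cN_e$. The varieties $\cN_0,\ldots,\cN_d$ are distinct, and their union contains $\rho(Z_d)$.
\end{lemma}

\begin{proof}
The pairs $(\xi,S)$ with $S=S_\xi$ of colength $e$ form an open subset of the total space of $\mathcal V^\vee$. It contains the sums \eqref{sum} with distinct $\lambda_i$ and nonzero $\beta_i,\gamma_i$. This open set injects into $X_e$ with dense image, so $\dim X_e=e(m+p)$. Hence the $\cN_e$ are distinct.

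For such a pair, \eqref{Z} imposes $me$ linear conditions on $\phi\in\Hom(F,S)$, and we claim that they are independent. Suppose that $\xi(\eta\circ\phi)=0$ for some $\eta$ and all $\phi$. The kernel of $\eta$ has colength at most $2e$ in $E$, so $\Hom(F,S)$ surjects onto $\Hom(F,\im\eta)$ by \eqref{van}. Therefore $\xi\in\Lambda_{S'}$, where $S'/S=\im\eta$, and maximality of $S$ forces $\eta=0$. Thus $Z_e^\circ$ is a vector bundle over an irreducible base.

Now take $\xi$ as in \eqref{sum}, with distinct $\lambda_i$ and nonzero $\beta_i,\gamma_i$. Near $\lambda_i$ choose a local coordinate $z$ and frames of $E$ and $F$, so that $\beta_i$ is the first coordinate and $\gamma_i$ is the first basis vector. Locally $S=z\cO\oplus\cO^{m-1}$, and \eqref{Z} says that the first column of $\phi$ lies in $zS$. So $(\xi,S,\phi)\in Z_e^\circ$ exactly when, at each $\lambda_i$,
\begin{equation}\label{local}
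\text{the first row and column of $\phi$ are divisible by $z$, and $\phi_{11}$ is divisible by $z^2$.}
\end{equation}
These conditions express the vanishing of the derivatives of \eqref{sum} in $\gamma_i$, $\beta_i$ and $\lambda_i$. For general $\xi$ they define the annihilator of $T_\xi X_e$, by generic smoothness. Hence the closure of $\rho(Z_e^\circ)$ is $\cN_e$.

Finally, let $(\xi,S,\phi)\in Z_d$, so that $S\subset S_\xi$. Given $\eta_0:S_\xi\to E/S_\xi$, its restriction to $S$ lifts to some $\eta:S\to E/S$, because $S$ is locally free and $S_\xi/S$ has finite length. Then $\xi(\eta_0\circ\phi)=\xi(\eta\circ\phi)=0$. So $(\xi,S_\xi,\phi)\in Z_e^\circ$, where $e$ is the colength of $S_\xi$.
\end{proof}

\begin{lemma}\label{general}
Let $(\xi,S,\phi)$ be a general point of $Z_e^\circ$. If $m<p$, then $\im\phi=S$. If $m=p$, then $\phi$ has corank at most $1$ everywhere, and $\det\phi$ has double zeros at $\lambda_1,\ldots,\lambda_e$ and $\delta-2e$ further simple zeros.
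\end{lemma}

\begin{proof}
Fix $\xi$ as in \eqref{local}, and put $D=\lambda_1+\cdots+\lambda_e$. It suffices to treat a general member of the vector space $L$ of solutions of \eqref{local}. By \eqref{hyp}, the restriction of $\phi\in\sP$ to $2D+\lambda$ can be prescribed freely, for every $\lambda\in C$.

For $\lambda\notin D$, it follows that $L$ surjects onto $\Hom(F|_\lambda,E|_\lambda)$. So a general $\phi\in L$ is transverse to the rank stratification over $C\setminus D$. Matrices of corank $r$ have codimension $r(p-m+r)$. Away from $D$, therefore, $\phi$ is surjective if $m<p$, and $\det\phi$ has only simple zeros if $m=p$.

Taking $\lambda=\lambda_i$, we may prescribe any $2$-jet at $\lambda_i$ satisfying \eqref{local}. If $m=p$, every member of $L$ has determinant divisible by $z^2$. The jet $\operatorname{diag}(z^2,1,\ldots,1)$ shows that the general member has corank $1$ at $\lambda_i$ and that its determinant vanishes there to order exactly $2$. If $m<p$, append to this matrix the column $(z,0,\ldots,0)^{\mathsf T}$, and then zero columns. The result surjects onto $S$ at $\lambda_i$, and hence so does the general member.
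\end{proof}

\subsection{Proof of Proposition \ref{compare}}
Let $\mathbb T=(\mathbb C^*)^2$ scale $\sP^\vee$ and $\sP$ with weights $a$ and $b$. The section defining $Z_d$ is an invariant section of $\Omega_{\widetilde Y_d}\otimes\mathbb C_c$, which is an extension of $\mathcal W^\vee\otimes\mathbb C_a$ by $\Omega_{\quot_d}\otimes\mathbb C_c$. Let $[Z_d]^{\mathrm{loc}}\in A_n^{\mathbb T}(Z_d)$ be its localized Euler class \cite[Section 14.1]{F}, \cite{EG}. The class of $\widetilde Y_d$ in $\quot_d\times\sP$ is $\prod_t(b+t)$, and
$$e(\mathcal W^\vee\otimes\mathbb C_a)=\frac{a^n}{\prod_t(a-t)},\qquad e(\Omega_{\quot_d}\otimes\mathbb C_c)=\prod_w(c-w).$$
So the image of $[Z_d]^{\mathrm{loc}}$ in the equivariant Chow ring of $\sP^\vee\times\sP$ is $a^nI_d$.

By Lemma \ref{support}, the proper map $\rho$ factors through $\cN_0\cup\cdots\cup\cN_d$, whose components have dimension $n$. Consequently
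$$\rho_*[Z_d]^{\mathrm{loc}}=\sum_{e=0}^d\mu_e\,[\cN_e]$$
for some integers $\mu_e$. We compute $\mu_e$ over a general point $(\xi,\phi)$ of $\cN_e$. If $Z_d$ is smooth of dimension $n$ along the fiber, then $\mu_e$ is the number of points in the fiber.

\vskip.05in
{\it The case $m<p$.} By Lemma \ref{general}, $\coker\phi$ has length $e$. If $e<d$, the fiber is empty and $\mu_e=0$. If $e=d$, the fiber is the single point $S=\im\phi$. At this point $d\pi$ is injective, since $\eta\circ\phi=0$ implies $\eta=0$. Nearby, $Z_d$ is thus the kernel of a surjection of vector bundles $\sP^\vee\otimes\cO\to\Omega_{\widetilde Y_d}$, and is smooth of dimension $n$. Hence $\mu_d=1$.

\vskip.05in
{\it The case $m=p$.} The scheme $\widetilde Y_d$ is the relative Quot scheme of length $d$ quotients of the universal cokernel over $\sP$. By Lemma \ref{general}, near $\phi$ this cokernel is a line bundle on the zero divisor of the determinant. There $\widetilde Y_d$ parametrizes the degree $d$ subdivisors of that divisor.

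By Weierstrass preparation, near $\lambda_i$ the determinant is a unit times $(z-z_i)^2-s_i$, where $z_i$ and $s_i$ are analytic functions on $\sP$ vanishing at $\phi$. The adjugate of $\phi(\lambda_i)$ is a nonzero multiple of $\gamma_i\otimes\beta_i$. Hence, at $\phi$, the differential $ds_i$ is a nonzero multiple of the $i$-th summand in \eqref{sum}. These summands are independent by \eqref{hyp}. So $s_1,\ldots,s_e$ extend to local coordinates $s_1,\ldots,s_n$ on $\sP$. Write covectors as $\sum_i\xi_i\,ds_i$. Our covector $\xi$ has $\xi_i\ne0$ for $i\le e$, and $\xi_i=0$ for $i>e$.

Consider a point of $\pi^{-1}(\phi)$, that is, a degree $d$ subdivisor of $\operatorname{div}(\det\phi)$. In suitable local coordinates $y_1,\ldots,y_n$ at this point, $\pi$ is given by
$$s_i=\begin{cases}y_i^2&\text{if $i\le e$ and the subdivisor contains $\lambda_i$ exactly once,}\\ y_i&\text{otherwise.}\end{cases}$$
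The corresponding equations of $Z_d$ are $y_i\xi_i=0$ and $\xi_i=0$. Thus the subdivisor gives a point of $\rho^{-1}(\xi,\phi)$ precisely when it contains every $\lambda_i$ exactly once. Near such a point $Z_d$ is cut out by
$$y_1=\cdots=y_e=\xi_{e+1}=\cdots=\xi_n=0,$$
so it is smooth of dimension $n$. The other $d-e$ points of the subdivisor are chosen freely among the $\delta-2e$ simple zeros. Hence $\mu_e=\binom{\delta-2e}{d-e}$. \qed

\vskip.1in
For later use we invert the relation for $m=p$. Put $\mathsf I(q)=\sum_{e\ge0}I_e\,q^e$. Since \eqref{hyp} for $d$ implies \eqref{hyp} for all smaller values, Proposition \ref{compare} gives
$$a^n\,\mathsf I(q)\equiv(1+q)^\delta\sum_{e=0}^d[\cN_e]\,v^e\pmod{q^{d+1}},\qquad v=\frac q{(1+q)^2}.$$
Divide by $(1+q)^\delta$, multiply by $dv/v^{d+1}$, and take the residue at $q=0$. As $dv=(1-q)(1+q)^{-3}dq$, we find
\begin{equation}\label{invert}
[\cN_d]=a^n\,\big[q^d\big]\ (1-q)(1+q)^{2d-1-\delta}\,\mathsf I(q).
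\end{equation}

\section{Evaluation of the integrals}\label{s3}
The series $\mathsf I(q)$ is defined by \eqref{Id} without any positivity assumption. We compute it first in the case \eqref{block}, and pass to arbitrary curves and bundles in Section \ref{genus}.

\subsection{Torus action}
Let a torus act on the $i$-th summand of $E=\cO(N)^{\oplus m}$ with weight $-\alpha_i$. As in \cite{MO}, the fixed loci in $\quot_d$ are the products $\mathbb P^{d_1}\times\cdots\times\mathbb P^{d_m}$ with $\sum d_i=d$. Over such a locus, the universal subsheaf is the sum of the line bundles $\cO(N-d_i)\boxtimes\cO_{\mathbb P^{d_i}}(-1)$. Let $x_i$ be the hyperplane class of $\mathbb P^{d_i}$ plus $\alpha_i$. Pushing forward along $\mathbb P^1$ gives
\begin{align*}
\operatorname{ch}\mathcal V&=p\sum_i\Big((N+1)\,e^{-\alpha_i}-(N+1-d_i)\,e^{-x_i}\Big),\\
\operatorname{ch}T\quot_d&=\sum_{i,j}\Big((d_i+1)\,e^{x_i-\alpha_j}-(d_i-d_j+1)\,e^{x_i-x_j}\Big).
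\end{align*}
The terms with $i\ne j$ make up the normal bundle. Set
$$u(x)=\Big(\frac{b-x}{a+x}\Big)^p,\qquad R(x)=\prod_{j=1}^m(x-\alpha_j),\qquad\overline R(x)=\prod_{j=1}^m(c-x+\alpha_j).$$
Integration over $\mathbb P^{d_i}$ extracts the coefficient of $(x_i-\alpha_i)^{d_i}$. Therefore the fixed locus contributes to \eqref{Id} the residue at $x=(\alpha_1,\ldots,\alpha_m)$ of
\begin{equation}\label{omega}
\omega_{\vec d}=\frac1{c^m}\prod_i\frac{u(\alpha_i)^{N+1}}{u(x_i)^{N+1-d_i}}\Big(\frac{\overline R(x_i)}{R(x_i)}\Big)^{d_i+1}\prod_{i\ne j}\Big(\frac{x_{ij}}{c-x_{ij}}\Big)^{d_i-d_j+1}.
\end{equation}
Collecting the factors with exponent $d_i$, we write
$$\omega_{\vec d}=\Psi(x)\prod_i\frac{G_i(x)^{d_i}}{R(x_i)^{d_i+1}},$$
where
$$G_i=u(x_i)\,\overline R(x_i)\prod_{j\ne i}\frac{x_{ij}+c}{x_{ij}-c},\qquad
\Psi=\frac1{c^m}\prod_i\Big(\frac{u(\alpha_i)}{u(x_i)}\Big)^{N+1}\overline R(x_i)\prod_{i\ne j}\frac{x_{ij}}{c-x_{ij}}.$$
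From now on $a,b,c$ are nonzero complex numbers, and the $\alpha_j$ are small and distinct. By the localization theorem, $I_d$ is the limit of $\sum_{|\vec d|=d}\operatorname{Res}_{x=\alpha}\omega_{\vec d}$ as $\alpha$ is scaled to $0$.

\subsection{Proof of Theorem \ref{t1}}
We use the multivariable Lagrange--B\"urmann formula \cite{G} in the following form. Let $r_i$ be a simple zero of a function $R_i$ of one variable, and let $\Psi,G_1,\ldots,G_m$ be holomorphic near $r=(r_1,\ldots,r_m)$. Then
\begin{equation}\label{lb}
\sum_{\vec d}q^{|\vec d|}\operatorname{Res}_{x=r}\ \Psi\prod_i\frac{G_i^{d_i}}{R_i(x_i)^{d_i+1}}=\frac{\Psi}{\det\big(\partial_j(R_i(x_i)-qG_i)\big)}\bigg|_{x=x(q)},
\end{equation}
where $x(q)$ is the unique solution of $R_i(x_i)=qG_i(x)$ with $x(0)=r$.

Apply \eqref{lb} with $R_i=R$ at $r=(\alpha_{\sigma(1)},\ldots,\alpha_{\sigma(m)})$, for an arbitrary map $\sigma$ of $\{1,\ldots,m\}$ to itself. Permuting the variables permutes the equations, and $\Psi$ is symmetric. So all bijections $\sigma$ give the same value. If $\sigma(i)=\sigma(j)$ with $i\ne j$, uniqueness of the solution forces $x_i(q)=x_j(q)$. Then $\Psi$ vanishes, and the value is $0$.

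The sum of the residues over all $\sigma$ is an integral over a torus $|x_i|=\varepsilon$ enclosing all the $\alpha_j$. Here $\varepsilon$ is fixed, and small enough that $\Psi$ and the $G_i$ are holomorphic on the closed polydisc. Hence
$$\sum_{|\vec d|=d}\operatorname{Res}_{x=\alpha}\omega_{\vec d}=\frac1{m!}\sum_{|\vec d|=d}\ \oint_{|x_i|=\varepsilon}\omega_{\vec d}\ \prod_i\frac{dx_i}{2\pi\sqrt{-1}}.$$
The right hand side is continuous at $\alpha=0$, where $R(x)=x^m$ and $\overline R(x)=(c-x)^m$. Thus
\begin{equation}\label{finite}
I_d=\frac1{m!}\sum_{|\vec d|=d}\operatorname{Res}_{x=0}\ \omega_{\vec d}\,\big|_{\alpha=0}.
\end{equation}
For $a=b=1$, formulas \eqref{omega} and \eqref{finite} say that $I_d=J_d$. Theorem \ref{t1} now follows from Lemma \ref{hankel}, Proposition \ref{compare} and \eqref{invert}, with $\delta=mN$. \qed

\vskip.1in
\noindent{\it Proof of Corollary \ref{dual}.} A cone and its dual have the same conormal variety up to exchanging the factors, hence the same generic Euclidean distance degree. It suffices to show that $Y_d$ is the closure of the image of $Z_d^\circ$ in $\sP$. Lemma \ref{general} shows that this closure lies in $Y_d$. For the converse, take $\phi$ as in (i) or (ii), and let $\lambda$ be one of the $d$ points. By \eqref{local}, we need nonzero $\beta,\gamma$ with
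$$\beta\phi(\lambda)=0,\qquad\phi(\lambda)\gamma=0,\qquad\beta\phi'(\lambda)\gamma=0.$$
Choose any nonzero $\beta$ in the left kernel. If $\dim\ker\phi(\lambda)\ge2$, a suitable $\gamma$ exists. Otherwise $m=p$ and the corank is $1$. Then, for $\gamma$ spanning the kernel, $\beta\phi'(\lambda)\gamma$ is a nonzero constant times $(\det\phi)'(\lambda)=0$. \qed

\subsection{Proof of Theorem \ref{t2} for block Hankel matrices}
Keep $\alpha=0$. For small $q$, summing the geometric series in \eqref{finite} gives
$$\mathsf I(q)=\frac1{m!}\oint_{|x_i|=\varepsilon}\frac{\Psi}{\prod_i(x_i^m-qG_i)}\ \prod_i\frac{dx_i}{2\pi\sqrt{-1}}.$$
The numbers $G_i(0)$ are equal and nonzero. Choose holomorphic roots $g_i=G_i^{1/m}$ with a common value at $0$, and write $q=\tau^m$. Insert the partial fractions
$$\frac1{x_i^m-qG_i}=\sum_{\zeta_i^m=1}\frac1{m(\zeta_i\tau g_i)^{m-1}\,(x_i-\zeta_i\tau g_i)},$$
and apply \eqref{lb}, with $\tau$ in place of $q$, to each of the $m^m$ resulting terms. We obtain
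$$\mathsf I(q)=\frac1{m!}\sum_{\zeta_1,\ldots,\zeta_m}\frac{\Psi}{\det\big(\partial_j(x_i^m-qG_i)\big)},$$
each term being evaluated at the solution of $x_i=\zeta_i\tau g_i(x)$ that vanishes at $\tau=0$. These are all the solutions of \eqref{bethe} that vanish at $q=0$. As before, $x_i=x_j$ if $\zeta_i=\zeta_j$, and such terms vanish. The other $m!$ solutions have distinct coordinates and are permutations of one another. This proves the uniqueness claimed after \eqref{bethe}.

At such a solution,
$$\partial_j(x_i^m-qG_i)=x_i^m\,\partial_j\log\frac{x_i^m}{G_i}=c\,x_i^mM_{ij},\qquad\prod_i\Big(\frac{u(0)}{u(x_i)}\Big)^{N+1}=\mathsf B^{mp(N+1)}.$$
Substituting the definition of $\Psi$, we conclude that
\begin{equation}\label{g0}
\mathsf I(q)=\mathsf A\,\mathsf B^{n},\qquad n=mp(N+1).
\end{equation}
Multiplying $\tau$ by an $m$-th root of unity permutes the $x_i$. So $\mathsf B$ is a power series in $q$ with constant term $1$, and by \eqref{g0} the same holds for $\mathsf A$.

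\subsection{Arbitrary genus}\label{genus}
For a line bundle $L$ on $C$, let $L^{[d]}$ be the bundle on $\quot_d$ with fiber $H^0(L\otimes E/S)$. We use the following universality statement from \cite[Section 2.6]{OS}, which is based on \cite{EGL}. Fix $m$, $d$, and a polynomial in the Chern classes of the tangent bundle and of finitely many bundles $L_i^{[d]}$. Then its integral over $\quot_d$ is a universal polynomial in $\chi(\cO_C)$, $\deg E$ and the $\deg L_i$. The same polynomial is valid for disconnected curves.

In the $K$-theory of $C$ we have $F^\vee=(p-1)\,\cO+\det F^\vee$, and hence $\mathcal V=(p-1)\,\cO^{[d]}+(\det F^\vee)^{[d]}$. So the coefficients of $\log\mathsf I(q)$ are polynomials in $\chi(\cO_C)$, $\deg E$ and $\deg F$. The integrand of \eqref{Id} is a multiplicative class, so $\mathsf I(q)$ is multiplicative under disjoint unions of curves. These polynomials are therefore additive, hence linear.

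Tensoring $E$ and $F$ by the same line bundle changes neither $\quot_d$ nor $\mathcal V$. It follows that $\log\mathsf I(q)$ is a linear function of $\chi(\cO_C)=1-g$ and $p\deg E-m\deg F$. Equivalently, it is a linear function of $1-g$ and
$$n=p\deg E-m\deg F+mp(1-g).$$
Equation \eqref{g0} determines both coefficients, so that in general
$$\mathsf I(q)=\mathsf A^{1-g}\,\mathsf B^n.$$
Together with Proposition \ref{compare} and \eqref{invert}, this proves Theorem \ref{t2}. \qed

\begin{example}
For $m=1$ the sum defining $J_d$ has one term:
$$J_d=\frac12\,\big[x^d\big]\Big(\frac{1+x}{1-x}\Big)^{p(N+1-d)}(2-x)^{d+1}.$$
If $p=1$ and $N=4$, then $J_1=14$ and $J_2=39$. Theorem \ref{t1} gives $10$ and $13$ for the $3\times3$ Hankel matrices of rank $1$ and $2$, in agreement with \cite{OSS}.
\end{example}

\begin{example}
Let $m=p=2$ and $a=b=1$. Solving \eqref{bethe} modulo $q^3$ gives
$$x_1+x_2=12q-420q^2,\qquad x_1x_2=4q-116q^2,$$
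$$\log\mathsf A=-60q+3042q^2,\qquad\log\mathsf B=12q-468q^2.$$
For Hankel matrices with $2\times2$ blocks we obtain
$$\ED(X_1)=46N-12,\qquad\ED(X_2)=1058N^2-2331N+1218,$$
for $N\ge2$ and $N\ge4$ respectively. At $N=4$ the second formula gives $8822$.
\end{example}

\section{Further questions}\label{s4}

\subsection{Few block rows}
When $m>1$, a block Hankel matrix with at most $d$ block rows can still have rank larger than $d$, so the approximation problem remains meaningful. Lemma \ref{hankel} does not cover this range. If moreover $N<2d$, then \eqref{hyp} fails, and the cycle $\rho_*[Z_d]^{\mathrm{loc}}$ may acquire components over maps $\phi$ that are degenerate at every point.

\begin{question}
What are the polar degrees of the secant varieties $X_d$ in the case \eqref{block} when $N<2d$?
\end{question}

\subsection{The Frobenius norm}
For special quadratic forms the number of critical points can be smaller than the generic one. This already happens for unstructured matrices with the Frobenius norm, by the Eckart--Young theorem; see \cite{DHOST, OSS}.

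\begin{question}
How many critical points are there for the form $\sum_j\operatorname{tr}(h_j^{\mathsf T}h_j)$? Are these numbers also coefficients of an algebraic series?
\end{question}

\end{document}
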